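\documentclass[11pt]{amsart}
\usepackage{amssymb,url}
\usepackage{hyperref}
\usepackage{times}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\cha}{\mathrm{char}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nilpotency of matrix groups]
{Nilpotency of matrix groups: small congruence images and parallel
algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
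We show that nilpotency of a finitely generated matrix group, over any
finitely generated field or commutative ring, is decidable in $\NC$,
and that the nilpotency class is computable in deterministic polynomial
time. We also prove that almost all congruence images have the same
class, finite or infinite, as the group itself. Over $\Q$, some prime
below $n^{C}h$ gives such an image, where $n$ is the degree, $h$ is the
logarithmic height of the generators, and $C$ is an absolute constant.
This is best possible apart from the value of $C$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the cost of deciding whether a finitely
generated group $G\leq\GL(n,\F)$ is nilpotent, and the extent to which
the answer is visible over finite fields. Detinko and Flannery
\cite[Theorem~4.10]{DF} proved the following criterion. Suppose that
$G$ is completely reducible, and that $\psi$ is a congruence
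homomorphism whose kernel has only unipotent torsion. Then $G$ is
nilpotent exactly when $\psi(G)$ is nilpotent and $G\cap\ker\psi$ is
central in $G$. They derived from this a nilpotency test over perfect
fields.

We strengthen both the criterion and the test. Write $\cl(G)$ for the
nilpotency class of $G$, with $\cl(G)=\infty$ if $G$ is not nilpotent.
Our results are as follows.
\begin{itemize}
\item[(i)] For almost all congruence homomorphisms $\psi$ in an explicit
range, $\cl(\psi(G))=\cl(G)$. Complete reducibility is not assumed, and
the kernel need not be examined. If $\F=\Q$ and the generators have
logarithmic height at most $h$, then the equality holds for at least
half of the primes up to $n^Ch$, where $C$ is an absolute constant
(Theorem~\ref{criterion}).
\item[(ii)] Over an arbitrary field, given a bound on the orders of
certain roots of unity, nilpotency is decidable with polynomially many
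field operations. No polynomials are factorized, and the field need not
be perfect (Theorem~\ref{anyfield}).
\item[(iii)] Over each finitely generated field, and each finitely
generated commutative ring, nilpotency is decidable in $\NC$, and
$\cl(G)$ is computable in deterministic polynomial time
(Theorems~\ref{bits} and \ref{rings}).
\item[(iv)] The polynomial time bound persists when the field is part of
the input, provided that its transcendence degree is bounded. Without
that proviso, nilpotency testing is polynomial-time equivalent to
testing whether a symbolic determinant vanishes (Theorem~\ref{bits}).
\end{itemize}
Here $\NC$ is the class of problems solvable deterministically in
polylogarithmic time by polynomially many processors. The degree $n$
and the number of generators are always part of the input.

The bound in (i) cannot be lowered below a constant multiple of $nh$,
and infinitely many primes may be exceptional
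(Examples~\ref{lower} and \ref{fermat}). Some information about roots of
unity is indispensable in (ii); see Remark~\ref{needed}. Our concern is
with provable bounds. We have not optimized exponents or implemented
the algorithms, and we do not claim that $\cl(G)$ is computable in
$\NC$.

\section{Related results}

Luks \cite{Luks} showed that nilpotency of matrix groups over finite
fields is decidable in polynomial time; a practical test appears in
\cite{DF06}. Over $\Q$ there is a test due to Assmann and Eick
\cite{AE}. The method of \cite{DF} applies over many more fields, and
was extended to virtual properties in \cite{DFO}; see \cite{Survey} for
a survey. That method evaluates the relators of a congruence image over
the original field, and no polynomial bound on its running time is
given.

Polynomial-time algorithms over number fields were obtained by Babai,
Beals, and Rockmore \cite{BBR} for finiteness, and by Beals \cite{Beals}
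for the Tits alternative and related problems. Finiteness over function
fields is treated in \cite{RTB,Ivanyos}. A sequential nilpotency test
can be assembled from a finiteness test, \cite{Luks}, and the Jordan
decomposition. In particular we do not regard sequential polynomial
time over number fields as new. We know of no earlier $\NC$ bound, even
for matrix groups over $\Q$ or $\GF(2)$.

Beals \cite{Beals} tests solvability by reduction modulo a random prime.
The possibility of doing the same for nilpotency is raised in
\cite[Section~2]{DF}, where a difficulty is pointed out: nilpotent
groups over finite fields can have far larger class than those of the
same degree over $\Q$. Theorem~\ref{criterion} shows that a small random
prime suffices nevertheless, with no bound imposed on the class of the
image.

Several of our tools come from earlier work. The Jordan splitting, the
adjoint representation, and descent to centralizers of elements of the
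second centre are used for nilpotency testing in \cite{DF06,DF}. We
replace the search for such an element by linear algebra in the
centralizer of the derived group, and obtain a descent of logarithmic
depth. Recovering the elements of a periodic group from their traces is
Burnside's argument. Splitting an algebra only as far as zero tests
require is the idea of dynamic evaluation \cite{DDD}. The use of Witt
vectors to linearize groups over rings goes back to Greenberg
\cite{Greenberg} and Wehrfritz \cite{Wehrfritz}.

\section{Detecting nilpotency via congruence homomorphism}

In this section we reduce nilpotency to three simpler conditions, and
then show that a failure of any one of them survives in most congruence
images. Throughout, $n\geq2$ and $G=\langle S\rangle\leq\GL(n,\F)$,
where $S$ is finite and closed under inversion.

\subsection{Splitting the adjoint group}

Let $\langle G\rangle_\F$ be the enveloping algebra of $G$, and let
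$N\leq n^2$ be its dimension. For $g\in G$, denote by $\bar g$ the map
$a\mapsto gag^{-1}$ on $\langle G\rangle_\F$. These maps form a group
$\bar G\leq\GL(N,\F)$ isomorphic to $G/{\sf Z}(G)$.

We write $g=g_sg_u$ for the Jordan decomposition over the algebraic
closure $\overline{\F}$. If $H$ is a nilpotent matrix group, then
$g\mapsto g_s$ and $g\mapsto g_u$ are homomorphisms of $H$ onto groups
$H_s$ and $H_u$ that commute elementwise
\cite[Proposition~3, p.~136]{Segal}. Moreover, $H_s$ is completely
reducible over $\overline{\F}$ \cite[Theorem~5, p.~172]{Suprunenko}.

Let $\Omega$ be the set of positive integers whose distinct prime
divisors have product at most $n$.

\begin{lemma}\label{orders}
If $G$ is nilpotent, then every eigenvalue of every element of $\bar G$
is a root of unity with order in $\Omega$.
\end{lemma}
\begin{proof}
We may assume that $\F=\overline{\F}$. Then $\langle G_s\rangle_\F$ is a
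direct sum of algebras $\Mat(d,\F)$ with $d\leq n$. Let $H$ be the image
of $G_s$ in one of them. If $a$ is in the second centre $Z_2(H)$ and
$b\in H$, then $[a,b]$ is a scalar of determinant $1$, so $[a^d,b]=1$.
Thus the centre of $H/{\sf Z}(H)$ has exponent dividing $d$, and so
$H/{\sf Z}(H)$ has exponent dividing a power of $d$
\cite[5.2.22]{Robinson}.

Hence, for $g\in G$, conjugation by $g_s$ is diagonalizable on
$\langle G_s\rangle_\F$, and its eigenvalues have orders in $\Omega$.
The same holds on $\langle G_s\rangle_\F\langle G_u\rangle_\F$, which
contains $\langle G\rangle_\F$. On this space, conjugation by $g$
differs from conjugation by $g_s$ by a commuting unipotent factor.
\end{proof}

Let $\Pi$ be the set of primes $p\leq n$ other than $\cha\F$. Call
$x\in\GL(N,\F)$ \emph{admissible} if $x^\kappa$ is unipotent for some
positive integer $\kappa$ whose prime divisors lie in $\Pi$. For
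$p\in\Pi$, let $p^b$ be the $p$-part of $\kappa$, and let $a_p$ be the
least non-negative residue of $1-(1-(\kappa/p^b)^{p-1})^b$ modulo
$\kappa$. Thus $a_p\equiv1\bmod p^b$ and $a_p\equiv0\bmod\kappa/p^b$.
The binomial coefficients $\binom{\pm1/\kappa}{j}$ lie in
$\Z[1/\kappa]$, so we may form
\begin{equation}\label{parts}
x_u=\sum_{j<N}\binom{1/\kappa}{j}(x^\kappa-1)^j,\quad
x_s=x\sum_{j<N}\binom{-1/\kappa}{j}(x^\kappa-1)^j,\quad
x_p=x_s^{a_p}.
\end{equation}
Then $x_u$ is unipotent, $x_u^\kappa=x^\kappa$, and $x=x_sx_u$. So this
is the Jordan decomposition, and it is defined over $\F$ even if $\F$ is
imperfect. Furthermore, $x=x_u\prod_{p\in\Pi}x_p$ is the unique
factorization of $x$ into commuting factors with $x_u$ unipotent and
$x_p$ of $p$-power order.

When $\bar g$ is admissible for all $g\in S$, we put
\[
U=\langle\bar g_u\mid g\in S\rangle,\qquad
P_p=\langle\bar g_p\mid g\in S\rangle\quad(p\in\Pi).
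\]

\begin{lemma}\label{split}
$G$ is nilpotent if and only if $\bar g$ is admissible for all $g\in S$
and
\begin{itemize}
\item[{\rm (a)}] every product of $N$ matrices of the form $\bar g_u-1$,
$g\in S$, is zero;
\item[{\rm (b)}] any two members of the family $U$, $P_p$ $(p\in\Pi)$
commute elementwise;
\item[{\rm (c)}] each $P_p$ is a finite $p$-group.
\end{itemize}
If these conditions hold and $G\neq1$, then $\cl(G)-1$ is the largest of
the classes of $U$ and the $P_p$.
\end{lemma}
\begin{proof}
By Kolchin's theorem, (a) says that $U$ is unipotent. Let $G$ be
nilpotent. Lemma~\ref{orders} gives admissibility, and $U=\bar G_u$. The
nilpotent group $\bar G_s$ is generated by finitely many torsion
elements, so is finite, and $P_p$ is its Sylow $p$-subgroup. This proves
(a)--(c). Conversely, these conditions make $\bar G$ a subdirect product
of the nilpotent groups $U$ and $P_p$. The remaining assertions follow.
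\end{proof}

\subsection{Heights}

Let $\K=\Bbbk(t_1,\ldots,t_m)$, where $m\geq0$ and $\Bbbk$ is $\Q$ or
$\GF(q)$. Every finitely generated field $\F$ has finite degree $\delta$
over such a field $\K$, and $\GL(n,\F)\leq\GL(n\delta,\K)$ by
restriction of scalars. For the rest of this section we take $\F=\K$.

If all eigenvalues of $x\in\GL(N,\K)$ are roots of unity, then the
characteristic polynomial of $x$ lies in $\Bbbk[X]$, because $\Bbbk$ is
algebraically closed in $\K$. For $\Bbbk=\Q$ it is a product of
cyclotomic polynomials $\Phi_o$ with $o\leq2N^2$, since
$\varphi(o)\geq\sqrt{o/2}$.

\begin{lemma}\label{universal}
Let $\Bbbk=\Q$. There are $f,f_u,f_p\in\Q[X]$ $(p\in\Pi)$, depending only
on $n$ and $N$, whose degrees and coefficient lengths are $n^{O(1)}$,
with the following property. A matrix $x\in\GL(N,\K)$ is admissible if
and only if $f(x)=0$, and then $x_u=f_u(x)$ and $x_p=f_p(x)$.
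\end{lemma}
\begin{proof}
Let $f=\prod\Phi_o^N$, over all $o\leq2N^2$ whose prime divisors lie in
$\Pi$. The formulas \eqref{parts} with $\kappa=o$ prescribe $f_u$ and
$f_p$ modulo $\Phi_o^N$. Combining these congruences amounts to solving a
rational linear system of polynomial size.
\end{proof}

Let $\Delta$ be $\Z[t_1,\ldots,t_m]$ or $\GF(q)[t_1,\ldots,t_m]$,
according to $\Bbbk$. The \emph{height} of a non-zero $a\in\Delta$ is
$\deg a+\log_2\|a\|$ in the first case, where $\|a\|$ is the sum of the
absolute values of the coefficients, and is $\deg a$ in the second. Zero
has height $0$. We fix $h\geq1$ and a non-zero $\mu\in\Delta$ such that
$\mu$ and all entries of the matrices $\mu g$, $g\in S$, lie in $\Delta$
and have height at most $h$.

A scalar, or a matrix of degree $n^{O(1)}$, is \emph{small} if it has the
form $\nu^{-1}a$, where $\nu$ and the entries of $a$ are elements of
$\Delta$ of height $n^{O(1)}h$. The height of a product is at most the
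sum of the heights, and the height of a sum of $j$ terms is at most
twice their largest height plus $\log_2j$. It follows that sums and
products of $n^{O(1)}$ small matrices are small. So too are the inverse
and the coefficients of the characteristic polynomial of a small
matrix. We nest these operations only a bounded number of times, so all
implied constants are absolute. In particular they do not depend on
$|S|$, $m$, or $q$.

Let $\psi\colon\Delta\rightarrow\E$ be a ring homomorphism into a finite
field. If $\psi(D)\neq0$ then $\psi$ extends to matrices over
$\Delta[1/D]$. Call $\psi$ \emph{good} if $\psi(\mu)\neq0$ and
$\cl(\psi(G))=\cl(G)$.

\begin{proposition}\label{witness}
There is a non-zero multiple $D\in\Delta$ of $\mu$, of height
$n^{O(1)}h$, for which one of the following holds.
\begin{itemize}
\item[{\rm (A)}] Every $\psi$ with $\psi(D)\neq0$ is good.
\item[{\rm (B)}] $G$ is not nilpotent, and there is a small matrix
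$y\in\GL(N,\Delta[1/D])$ with an eigenvalue that is not a root of unity.
Whenever $\psi(D)\neq0$ and $\psi$ is not good, all eigenvalues of
$\psi(y)$ have orders in $\Omega$.
\end{itemize}
\end{proposition}
\begin{proof}
Start with $D=\mu$. To \emph{adjoin} a small non-zero scalar means to
multiply $D$ by its numerator and denominator. We do this a bounded
number of times, and always assume that $\psi(D)\neq0$.

If $\Bbbk=\Q$, adjoin $(2n^4)!$ and a common denominator of the
polynomials in Lemma~\ref{universal}. Then, in either characteristic,
the set $\Pi$ is the same for $\E$ as for $\K$, and we have:
\begin{itemize}
\item[$(*)$] if the eigenvalues of $x\in\GL(N,\Delta[1/D])$ are roots of
unity, then the eigenvalues of $\psi(x)$ have the same orders.
\end{itemize}
Choose a basis of $\langle G\rangle_\K$ consisting of words in $S$ of
length less than $n^2$, and adjoin a non-zero maximal minor of the
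$N\times n^2$ matrix that they form. By Cramer's rule, all elements of
$G$ have coordinates in $\Delta[1/D]$. So $\psi$ maps this basis to a
basis of $\langle\psi(G)\rangle_\E$, and
$\psi(\bar g)=\overline{\psi(g)}$. The matrices $\bar g$, $g\in S$, are
small.

\smallskip

\emph{Case 1: $\bar g$ is not admissible for some $g\in S$.} Then $G$ is
not nilpotent. If the eigenvalues of $\bar g$ are roots of unity, then
$\psi(\bar g)$ is not admissible by $(*)$, and (A) holds. Otherwise (B)
holds with $y=\bar g$, by Lemma~\ref{orders} applied to $\psi(G)$.

From now on each $\bar g$, $g\in S$, is admissible. Its parts $\bar g_u$
and $\bar g_p$ are small, and have entries in $\Delta[1/D]$. For
$\Bbbk=\Q$ this follows from Lemma~\ref{universal}. For finite $\Bbbk$,
reduce \eqref{parts} modulo the characteristic polynomial. By uniqueness
of the factorization, the groups that Lemma~\ref{split} attaches to
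$\psi(S)$ are $\psi(U)$ and the $\psi(P_p)$.

\smallskip

\emph{Case 2: condition {\rm (a)} or {\rm (b)} of Lemma~\ref{split}
fails.} Then some product of $N$ matrices $\bar g_u-1$, or some
difference $xx'-x'x$ of products of generators, is non-zero although the
condition requires it to vanish. This matrix is small. Adjoining a
non-zero entry gives (A).

\smallskip

\emph{Case 3: some $P=P_p$ is not a finite $p$-group.} Choose a basis
$c_1=1,c_2,\ldots,c_M$ of $\langle P\rangle_\K$ consisting of words of
length less than $N^2$ in the generators, and adjoin a maximal minor as
before. Let $\tau(a)$ be the trace of left multiplication by $a$ on
$\langle P\rangle_\K$. The matrix $\Gamma=(\tau(c_ic_j))$ is small, and
$\psi(\Gamma)$ is the corresponding matrix for $\psi(P)$. If $\psi(G)$ is
nilpotent then $\psi(P)$ is a $p$-group, so its enveloping algebra over
$\overline{\E}$ is a direct sum of matrix algebras of $p$-power degrees.
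As $p\neq\cha\E$, this makes $\psi(\Gamma)$ non-singular. Hence (A)
holds if $\det\Gamma=0$. Assume that $\det\Gamma\neq0$.

Call $w\in P$ \emph{tame} if $wc_1,\ldots,wc_M$ all have $p$-power order.
Then each $\tau(wc_j)$ lies in $\K$ and is a sum of $M$ roots of unity.
So it is an integer in $[-M,M]$ if $\Bbbk=\Q$, and lies in $\GF(q)$
otherwise. The coordinates of $w$ are obtained by applying $\Gamma^{-1}$
to these traces. Therefore there are only finitely many tame elements,
and they are small, whatever their word lengths.

If every element of $P$ were tame then $P$ would be a finite $p$-group.
So we may choose a shortest word $w$ that is not tame. Either $w=1$, or
$w$ is a generator times a tame element. Thus $w$ is small, and some
small element $y=wc_j$ of $P$ does not have $p$-power order. On the
other hand, $\psi(y)$ has $p$-power order whenever $\psi(G)$ is
nilpotent.

If an eigenvalue of $y$ is not a root of unity then (B) holds. If all
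are roots of unity, but not all have $p$-power order, then (A) holds by
$(*)$. Otherwise, let $f_0\in\Bbbk[X]$ be the squarefree part of the
characteristic polynomial of $y$. It divides some $X^{p^b}-1$, so
$f_0(y)\neq0$. If $\Bbbk=\Q$ then the coefficients of $f_0$ are integers
of absolute value at most $2^N$; hence $f_0(y)$ is small in either
characteristic. If $\psi(y)$ has $p$-power order then it is
diagonalizable, so $\psi(f_0(y))=0$. Adjoining a non-zero entry of
$f_0(y)$ gives (A).

\smallskip

\emph{Case 4: $G$ is nilpotent.} We may assume that $G\neq1$, and adjoin
a non-zero entry of some $g-1$, $g\in S$. By $(*)$, $\psi$ is injective
on each $P_p$. By Lemma~\ref{split}, it remains to preserve
$c=\cl(U)<N$, and we may suppose that $c\geq1$. Some left-normed
commutator $w$ of weight $c$ in the generators of $U$ is non-trivial.
It is a product of at most $2^N$ factors $1+v_i$, where the $v_i$ have
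the form $\bar g_u-1$ and take at most $2c$ values. So the $v_i$ have a
common denominator of height $n^{O(1)}h$. By (a), the expansion of $w$
has $2^{O(N^2)}$ non-zero terms, each a product of fewer than $N$ of the
$v_i$. Hence $w$ is small. Adjoining a non-zero entry of $w-1$ gives
(A).

By Lemma~\ref{split}, the four cases are exhaustive.
\end{proof}

\subsection{The congruence criterion}

To exploit (B) in characteristic zero, we must show that large orders in
$\Omega$ seldom occur over prime fields and their extensions of low
degree. For an integer $J\geq1$, call a prime $\ell$
\emph{$J$-exceptional} if some $o\in\Omega$ with $o>J$ divides
$\ell^j-1$ for some $j$, $1\leq j\leq n^2$.

\begin{lemma}\label{sieve}
If $\xi\geq(nJ)^2$ then at most $16n^7J^{-1/2}\xi/\log\xi$ primes
$\ell\leq\xi$ are $J$-exceptional.
\end{lemma}
\begin{proof}
Passing to a divisor of $o$, we may take $J<o\leq nJ$. Modulo a power of
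a prime $p$, the number of solutions of $a^j=1$ is at most $p$ times the
$p$-part of $j$. So there are at most $nj$ solutions modulo $o$, and at
most $n^5$ as $j$ varies. By the Brun--Titchmarsh inequality
\cite[Theorem~2]{MoV}, the number of primes up to $\xi$ in each of these
residue classes is at most
\[
\frac{2\xi}{\varphi(o)\log(\xi/o)}\leq\frac{4n\xi}{o\log\xi}.
\]
Finally, with $d$ running over squarefree integers,
\[
\sum_{o\in\Omega,\ o>J}\frac1o\leq
J^{-1/2}\sum_{o\in\Omega}o^{-1/2}=
J^{-1/2}\sum_{d\leq n}\ \prod_{p\mid d}\frac1{\sqrt p-1}
\leq4nJ^{-1/2}.\qedhere
\]
\end{proof}

For $\alpha\in\E^m$, let $\psi_\alpha\colon\Delta\rightarrow\E$ be
evaluation at $\alpha$. When $\K=\Q$ and $\E=\GF(\ell)$ this is just
reduction modulo $\ell$.

\begin{theorem}\label{criterion}
There is an absolute constant $C$ such that the following hold.
\begin{itemize}
\item[{\rm (i)}] Let $\Bbbk=\Q$, $0<\epsilon<1$, and
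$\xi\geq(n/\epsilon)^Ch$. Choose uniformly a prime $\ell\leq\xi$, and
then a point $\alpha\in\GF(\ell)^m$. With probability at least
$1-\epsilon$, the image $\psi_\alpha(G)$ is defined and
$\cl(\psi_\alpha(G))=\cl(G)$.
\item[{\rm (ii)}] Let $\Bbbk=\GF(q)$, and let $j>n$ be prime. Then
$\psi_\alpha$ is good for a proportion at least $1-n^Ch/q^{j-1}$ of all
$\alpha\in\GF(q^j)^m$. If $m=1$ and $j>n^Ch$, then $\psi_\alpha$ is good
for every $\alpha\in\GF(q^j)\setminus\GF(q)$.
\end{itemize}
\end{theorem}
\begin{proof}
Take $D$, and in case (B) also $y$, from Proposition~\ref{witness}.

(i) Let $J=\lceil(64n^7/\epsilon)^2\rceil$. By Lemma~\ref{sieve} and the
bound $\pi(\xi)\geq\xi/\log\xi$ for $\xi\geq17$, the prime $\ell$ is
$J$-exceptional with probability at most $\epsilon/4$. In case (A) put
$D^*=D$. In case (B), the matrix $\prod_{o\leq J}(y^o-1)^N$ is non-zero;
let $D^*$ be $D$ times the numerator and denominator of a non-zero
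entry. Then $D^*$ has height at most some $H=(n/\epsilon)^{O(1)}h$.

Suppose that $\ell$ is not $J$-exceptional and $\psi_\alpha(D^*)\neq0$.
We claim that $\psi_\alpha$ is good. If not, then we are in case (B), and
the eigenvalues of $\psi_\alpha(y)$ have orders in $\Omega$. They have
degree at most $n^2$ over $\GF(\ell)$, so their orders are at most $J$.
Then $\prod_{o\leq J}(\psi_\alpha(y)^o-1)^N=0$, a contradiction.

Put $z=4H/\epsilon$, and fix a non-zero coefficient of $D^*$. The primes
that divide this coefficient or do not exceed $z$ number at most
$\pi(z)+H/\log_2z=O(z/\log z)$. They form a proportion at most
$\epsilon/4$ of the primes up to $\xi$, once $\xi$ exceeds a suitable
constant multiple of $z/\epsilon^2$. Modulo any other prime $\ell$, the
polynomial $D^*$ is non-zero of degree at most $H$. By the
Schwartz--Zippel lemma it vanishes at $\alpha$ with probability at most
$H/\ell\leq\epsilon/4$. All requirements on $\xi$ are met if $C$ is
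large enough.

(ii) In case (A), $\psi_\alpha$ is good unless $D(\alpha)=0$. In case
(B), the characteristic polynomial of $y$ has a coefficient
$a/b\notin\GF(q)$, where $a,b\in\Delta$ have degree $n^{O(1)}h$. Suppose
that $(bD)(\alpha)\neq0$ and $\psi_\alpha$ is not good. For $o\in\Omega$,
no prime greater than $n$ divides $\varphi(o)$. So the eigenvalues of
$\psi_\alpha(y)$ generate an extension of $\GF(q)$ of degree coprime to
$j$, and hence $a(\alpha)/b(\alpha)\in\GF(q)$.

Thus every $\alpha$ that fails is a zero of $bD$ or of one of the $q$
polynomials $a-\lambda b$, $\lambda\in\GF(q)$. These polynomials are
non-zero and have degree $n^{O(1)}h$. The first assertion follows from
the Schwartz--Zippel lemma. The second holds because each element of
$\GF(q^j)\setminus\GF(q)$ has degree $j$ over $\GF(q)$.
\end{proof}

Two examples over $\Q$ mark the limits of Theorem~\ref{criterion}.

\begin{example}\label{lower}
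Let $\xi\geq n^2$. Divide the primes up to $\xi$ into $n$ sets, whose
products $M_1,\ldots,M_n$ satisfy $\log M_i=O(\xi/n)$. Let $G$ be
generated by the transvections $1\pm M_iE_{i,i+1}$, with subscripts read
modulo $n$. Then $h=O(\xi/n)$. If $G$ were nilpotent then $G=G_u$ would
be unipotent. This is impossible, because
$\prod_iM_iE_{i,i+1}$ is a non-zero multiple of $E_{1,1}$. Modulo any
prime $\ell\leq\xi$, however, one of the $M_i$ vanishes, and the image of
$G$ is unitriangular after a cyclic renumbering of the basis. So the
least good prime is at least a constant multiple of $nh$.
\end{example}

\begin{example}\label{fermat}
Let $G(z)$ be generated by
$\left(\begin{smallmatrix}z&0\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Modulo
scalars it is dihedral, and it is nilpotent if and only if $z$ has
$2$-power order. Thus $G(2)\leq\GL(2,\Q)$ is not nilpotent, although its
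image is nilpotent modulo each of the infinitely many primes that divide
a Fermat number.
\end{example}

\section{Testing nilpotency}

In this section we test the conditions of Lemma~\ref{split} over the
field on which $G$ is given. Most of the work concerns condition (c).

\subsection{Basic procedures}\label{basic}

Let $\F$ be any field, and let $L=\langle Y\rangle\leq\GL(N,\F)$ with
$Y$ finite. We need five routines, each of which takes logarithmically
many rounds of linear algebra.

\smallskip

\emph{Enveloping algebras.} Start with $T=\{1\}\cup Y$. In each round,
replace $T$ by a maximal linearly independent subset of $TT$ containing
$1$. After $\lceil2\log_2N\rceil+1$ rounds, $T$ is a basis of
$\langle L\rangle_\F$ consisting of words of length $O(N^2)$.

\emph{Unipotency.} The same doubling, started from
$\{y-1\mid y\in Y\}$ and without inserting $1$, decides whether all
sufficiently long products of these matrices vanish. This tests
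condition (a).

\emph{The centralizer of $L'$.} Apply the first routine to the
conjugation action of $L$ on $\Mat(N,\F)$, obtaining a set $T'$ of words.
The matrices $t[y,y']t^{-1}$ with $t\in T'$ and $y,y'\in Y$ have the same
span as all $L$-conjugates of the $[y,y']$. So their centralizer, which
is found by solving linear equations, is the centralizer of the derived
group $L'$.

\emph{Transversals.} Let $L$ act by conjugation on a subspace of
$\Mat(N,\F)$. Start again with $T=\{1\}\cup Y$. In each round keep one
shortest word of $TT$ for each distinct action on the subspace, and stop
if there are more than $N^2$ actions. The number of actions induced by
positive words of length at most $i$ increases strictly with $i$ until
it becomes constant. So after $\lceil2\log_2N\rceil+1$ rounds, either we
know that the kernel of the action has index greater than $N^2$, or we
have its index $j$ and a transversal of words of length less than $j$.
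Schreier's lemma then gives at most $j|Y|$ generators of the kernel, of
length at most $2j-1\leq j^2$.

\emph{Atoms.} The \emph{atoms} of a list $e_1,\ldots,e_a$ of commuting
idempotent matrices are the non-zero products $e_1'\cdots e_a'$ with
$e_i'\in\{e_i,1-e_i\}$. They are orthogonal idempotents with sum $1$, so
there are at most $N$ of them. We find the atoms of the two halves of
the list recursively, and keep their non-zero pairwise products.

\subsection{Recognizing finite $p$-groups}

Fix a prime $p\neq\cha\F$.

\begin{lemma}\label{graded}
Let $L\leq\GL(d,\overline{\F})$ be an irreducible finite $p$-group, let
$W$ be the centralizer of $L'$ in $\Mat(d,\overline{\F})$, and let
$L_0={\sf C}_L(W)$. Then $\Mat(d,\overline{\F})$ is the direct sum of the
linear spans of the cosets of $L_0$ in $L$. If $d>1$ then $L_0\neq L$.
\end{lemma}
\begin{proof}
The abelian $p$-group $L/L'$ acts diagonalizably on $W$. So $W$ has a
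basis of matrices $w_i$ such that $gw_i=\chi_i(g)w_ig$ for all $g\in L$,
where the $\chi_i$ are linear characters. Thus $L_0=\bigcap\ker\chi_i$.
The nullspace of $w_i$ is $L$-invariant, so $w_i$ is invertible and
$w_i^{-1}gw_i=\chi_i(g)g$. Hence distinct cosets of $L_0$ lie in distinct
common eigenspaces for conjugation by the $w_i$. Since $L$ spans
$\Mat(d,\overline{\F})$, the first assertion follows. If $d>1$ then $L$ is
non-abelian, so has an element $a\in Z_2(L)\setminus{\sf Z}(L)$. As
$[Z_2(L),L']=1$, we have $a\in W$, and therefore $L_0\neq L$.
\end{proof}

The following procedure makes use of Lemma~\ref{graded} without
constructing irreducible constituents or extending the field.

\bigskip

${\tt Descend}(Y,f,i)$

\vspace*{1.5mm}

Input: a finite set $Y\subseteq\GL(N,\F)$, a non-zero idempotent matrix
$f$ commuting with $L=\langle Y\rangle$, and a positive integer $i$.

Output: `true' or `false'.

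\vspace*{1.5mm}

\begin{enumerate}
\item If some $y\in Y$ does not have $p$-power order, return `false'.
\item Find a basis $T\subseteq L$ of $A=\langle L\rangle_\F$ with
$1\in T$, the centre $Z$ of $A$, and the centralizer $W$ of $L'$ in $A$.
\item For each $x\in TYT^{-1}$, solve linear equations to find the
identity element $e_x$ (possibly $0$) of the ideal
\[
\{z\in Z\mid z(xw-wx)=0\ \text{ for all }w\in W\}.
\]
If there is none, return `false'.
\item Find the atoms of the $e_x$. For each atom $e$ such that $ef\neq0$
and $eA$ is not commutative, do the following in parallel.
\begin{itemize}
\item[--] Let $L_e={\sf C}_L(eW)$ and $j=|L:L_e|$. Unless $j$ is a power
of $p$ and $1<j\leq N^2/i$, return `false'.
\item[--] Find Schreier generators $Y_e$ of $L_e$. If
${\tt Descend}(Y_e,ef,ij)$ is `false', return `false'.
\end{itemize}
\item Return `true'.
\end{enumerate}

\bigskip

Since $e$ is central in $A$, the space $eW$ is $L$-invariant, so
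$L_e\unlhd L$. Also $ef$ is an idempotent commuting with $L$. Thus the
recursive call is legitimate.

\begin{proposition}\label{descend}
Let $X\subseteq\GL(N,\F)$ be finite. Then ${\tt Descend}(X,1,1)$ returns
`true' if and only if $\langle X\rangle$ is a finite $p$-group. In either
case the recursion has depth at most $2\log_2N$, with at most $N$ calls
at each depth. In every call, $Y$ consists of at most $N^2|X|$ words of
length at most $N^4$ in $X\cup X^{-1}$.
\end{proposition}
\begin{proof}
The argument $i$ at least doubles at each step and never exceeds $N^2$.
The idempotents $f$ at a given depth are pairwise orthogonal. By
induction, $Y$ consists of at most $i|X|$ words of length at most $i^2$.
This proves the bounds.

We show, by induction from the deepest calls, that $fL$ is a finite
$p$-group whenever a call returns `true'. As the atoms sum to $1$, it is
enough to consider $efL$ for each atom $e$ with $ef\neq0$. If $eA$ is
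commutative, then $efL$ is abelian and generated by finitely many
elements of $p$-power order. Otherwise $efL_e$ is a normal subgroup of
$p$-power index in $efL$, and is a finite $p$-group by induction.

Conversely, let $\langle X\rangle$ be a finite $p$-group. We show that no
test fails, and that every call satisfies
\begin{itemize}
\item[$(\dagger)$] $id^2\leq N^2$ for the degree $d$ of each irreducible
constituent of $L$ on $f\overline{\F}^N$.
\end{itemize}
The first call satisfies $(\dagger)$. Consider any call that does.
Step (1) succeeds. By Maschke's theorem,
$A\otimes\overline{\F}=\bigoplus_\lambda A_\lambda$ with
$A_\lambda\cong\Mat(d_\lambda,\overline{\F})$. Correspondingly
$W\otimes\overline{\F}=\bigoplus_\lambda W_\lambda$, where $W_\lambda$ is
the centralizer of $L'$ in $A_\lambda$. Let $c_\lambda$ be the identity
of $A_\lambda$, and put $L_\lambda={\sf C}_L(W_\lambda)$. Over
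$\overline{\F}$, the ideal in step (3) is spanned by those $c_\lambda$
for which $x\in L_\lambda$, and their sum is its identity element. The
linear equations for $e_x$ are therefore solvable over $\F$, with this
sum as their solution.

The set $c_\lambda T$ spans $A_\lambda$. So by Lemma~\ref{graded},
applied to $c_\lambda L$, the set $T$ meets every coset of $L_\lambda$.
By Schreier's lemma, $L_\lambda$ is generated by
$L_\lambda\cap TYT^{-1}$. This intersection is the same for all summands
$c_\lambda$ of a given atom $e$. Hence $L_\lambda=L_e$ for all of them.
If $eA$ is not commutative then one of these $d_\lambda$ exceeds $1$, so
$j>1$ by Lemma~\ref{graded}. Of course $j$ is a power of $p$.

An irreducible constituent of $L_e$ on $ef\overline{\F}^N$, of degree
$d'$ say, occurs in an irreducible constituent of $L$ on that space. The
latter belongs to some summand $c_\lambda$ of $e$. By Lemma~\ref{graded},
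$c_\lambda L_e$ spans an algebra of dimension $d_\lambda^2/j$. Thus
$ijd'^2\leq id_\lambda^2\leq N^2$. This is $(\dagger)$ for the new call.
Since $ef\neq0$, it also shows that $j\leq N^2/i$.
\end{proof}

\subsection{The algorithm over an arbitrary field}

Call an integer $s\geq1$ a \emph{root bound} for $\F$ if, for each prime
$p\leq n$, every root of unity of $p$-power order and of degree at most
$n^2$ over $\F$ has order at most $p^s$. We may always replace $\F$ by
the subfield generated by the entries of $S$, and then a root bound
exists. Indeed, if $\F$ has degree $\delta$ over $\K$, then these roots
of unity have degree at most $\delta n^2$ over $\Bbbk$. So their orders
are at most $2\delta^2n^4$ if $\Bbbk=\Q$, and less than $q^{\delta n^2}$
if $\Bbbk=\GF(q)$.

\bigskip

${\tt IsNilpotentByDescent}(S)$

\vspace*{1.5mm}

Input: $S\subseteq\GL(n,\F)$, and a root bound $s$.

Output: `true' if $G=\langle S\rangle$ is nilpotent; `false' otherwise.

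\vspace*{1.5mm}

\begin{enumerate}
\item Find a basis of $\langle G\rangle_\F$ and the matrices $\bar g$,
$g\in S$.
\item If some $\bar g$ is not admissible, return `false'. Else find all
$\bar g_u$ and $\bar g_p$.
\item If condition (a) or (b) of Lemma~\ref{split} fails, return `false'.
\item Return `true' if ${\tt Descend}(\{\bar g_p\mid g\in S\},1,1)$ is
`true' for every $p\in\Pi$; else return `false'.
\end{enumerate}

\medskip

\begin{theorem}\label{anyfield}
Over any field, ${\tt IsNilpotentByDescent}$ decides nilpotency of $G$
using $(n|S|s)^{O(1)}$ field operations and zero tests.
\end{theorem}
\begin{proof}
Correctness follows from Lemma~\ref{split} and
Proposition~\ref{descend}. Put $\kappa=\prod_{p\in\Pi}p^s$. A matrix
$x\in\GL(N,\F)$ is admissible exactly when $(x^\kappa-1)^N=0$, and has
$p$-power order exactly when $x^{p^s}=1$. These tests and the formulas
\eqref{parts} take polynomially many operations, by repeated squaring.
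Condition (b) is checked on generators. The remaining work is bounded by
Subsection~\ref{basic} and Proposition~\ref{descend}.
\end{proof}

\begin{remark}\label{needed}
Field operations and zero tests alone cannot decide nilpotency over
$\mathbb{C}$. Suppose that an algorithm of this kind halts on the group
$G(z)$ of Example~\ref{fermat}, where $z$ is transcendental over the
constants used. It then follows the same path for all but finitely many
$z$, and so errs on a root of unity of $2$-power order.
\end{remark}

\subsection{Bit complexity}

Now let $\Bbbk$ be a prime field. We specify $\F$ by a multiplication
table for a basis over $\K=\Bbbk(t_1,\ldots,t_m)$. An element of $\K$ is
a quotient of two polynomials, each given as a list of terms with
coefficients in binary and exponents in unary. The \emph{symbolic
determinant problem} over $\Bbbk$ asks whether a square matrix of
polynomials of degree at most $1$, in any number of indeterminates, has
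determinant zero. It is solvable in randomized polynomial time by the
Schwartz--Zippel lemma.

\begin{theorem}\label{bits}
Let $\F$ and $S\subseteq\GL(n,\F)$ both be part of the input.
\begin{itemize}
\item[{\rm (i)}] If $m$ is fixed, and the characteristic is zero or is
written in unary, then nilpotency of $G$ is decidable in $\NC$.
\item[{\rm (ii)}] If $m$ is fixed, then $\cl(G)$ is computable in
deterministic polynomial time, even if the characteristic is written in
binary.
\item[{\rm (iii)}] If $\Bbbk$ is fixed and $m$ is not, then deciding
nilpotency of $G$ is polynomial-time Turing equivalent to the symbolic
determinant problem over $\Bbbk$.
\end{itemize}
\end{theorem}
\begin{proof}
By restriction of scalars we may assume that $\F=\K$. We first arrange
the algorithm so that matrix entries do not grow from round to round.

By a \emph{basic operation} we mean one of the following, on matrices of
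polynomial degree: a sum or product of polynomially many matrices; a
characteristic polynomial; a rank; the solution of a linear system,
including inverses and nullspaces. Linear systems reduce to Cramer's
rule, after selecting independent rows and columns by comparing the
ranks of initial segments. The rank of a matrix is read from the
vanishing coefficients of a characteristic polynomial involving one new
indeterminate $z$ \cite{Mulmuley}. Characteristic polynomials reduce to
iterated matrix products \cite{Berkowitz}. So, keeping numerators and
denominators apart, each basic operation consists of a bounded number of
layers of iterated matrix products and zero tests over $\Delta[z]$.

Large powers are handled separately. If $\Bbbk=\Q$, we test admissibility
and find $x_u$ and $x_p$ by Lemma~\ref{universal}, whose polynomials are
constructed by a bounded nest of basic operations. If $\Bbbk=\GF(\ell)$,
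we check that the characteristic polynomial $\chi$ of $x$ lies in
$\Bbbk[X]$, and work in $\Bbbk[X]/(\chi)$. Take $\kappa$ as in the proof
of Theorem~\ref{anyfield}, with $s=n^2\lceil\log_2\ell\rceil$. Then $x$
is admissible exactly when $X^{\kappa\ell^N}\equiv1\bmod\chi$. In that
event $x_p=x^{a_p}$ and $x_u=x^{a_\ell}$, where the exponents are now
defined with $\kappa\ell^N$ in place of $\kappa$. Powers modulo $\chi$
are computable in polynomial time. They are computable in $\NC$ if
$\ell$ is in unary, because the $\ell$th power map is linear \cite{FT}.
In either characteristic, $x$ has $p$-power order exactly when it is
admissible and $x=x_p$.

By Subsection~\ref{basic} and Proposition~\ref{descend}, the algorithm
runs in polylogarithmically many rounds, with polynomially many
independent tasks in each. We do not carry computed matrices over $\K$
from one round to the next. A group element is stored as a word of
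polynomial length. An atom, or an argument $f$ of ${\tt Descend}$, is
stored as the list of its factors $e_x$ and $1-e_x$, taken from the
current call and its ancestors. Each task recomputes what it needs,
along the chain
\[
S\ \longrightarrow\ \bar g\ \longrightarrow\ \bar g_u,\,\bar g_p\
\longrightarrow\ \text{words}\ \longrightarrow\ Z,\,W\ \longrightarrow\
e_x\ \longrightarrow\ e,\,f.
\]
Note that $Z$, $W$, and $e_x$ depend only on stored words, and not on
$f$. Hence every task is a nest of basic operations on the input, of
depth bounded by an absolute constant.

\smallskip

(i) For fixed $m$, iterated matrix products over $\Delta[z]$ have
polynomial size and are computable in $\NC$ \cite{BCP}. The same is
therefore true of each task, and (i) follows. This argument also decides
nilpotency in polynomial time when the characteristic is in binary.

(ii) We may now assume that $G$ is nilpotent, so that
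Proposition~\ref{witness}~(A) holds. The height $h$ is polynomial in the
input length. We list polynomially many homomorphisms, at least one of
which is good. If $\Bbbk=\Q$, take all those in
Theorem~\ref{criterion}~(i) with $\epsilon=1/2$ and $\xi=(2n)^Ch$. If
$\Bbbk$ is finite, take the $\psi_\alpha$ with $\alpha\in B^m$, where
$|B|$ just exceeds the bound on $\deg D$. Here $B$ is a subset of
$\Bbbk$ or, if $\Bbbk$ is too small, of an extension with polynomially
many elements. Discard those $\psi$ with $\psi(\mu)=0$. Then $\cl(G)$ is
the largest of the remaining $\cl(\psi(G))$.

Luks \cite{Luks} proved that membership in a solvable matrix group over a
finite field is decidable in deterministic polynomial time, provided
that the primes dividing its order, other than the characteristic, are
polynomially bounded. By Lemma~\ref{split}, this applies to all subgroups
of the adjoint group of $\psi(G)$. Chains of such subgroups have
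polynomial length. So we can compute normal closures, hence the lower
central series of the adjoint group, and hence $\cl(\psi(G))$.

(iii) Represent each polynomial, without expanding it, as a product
$B_1\cdots B_l$ of matrices with entries of degree at most $1$, where
$B_1$ is a row and $B_l$ is a column; that is, as an algebraic branching
program. An iterated product of matrices whose entries are so
represented has entries of the same kind, with a polynomial increase in
size. Thus every polynomial in a task has a representation of polynomial
size. It is then a symbolic determinant of polynomial size
\cite{Valiant}, and the oracle performs the zero tests. For finite
$\Bbbk$, we recognize a constant coefficient $a/b$ of $\chi$ by testing
$a-\lambda b$ for each $\lambda\in\Bbbk$.

Conversely, a symbolic determinant can be written in polynomial time as
such a product $B_1\cdots B_l$ \cite{MaV}. Let $B$ be the block matrix
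with $B_i$ in position $(i,i+1)$, read modulo $l$, and zeros elsewhere.
Then $B^l$ is block diagonal, and its blocks are the cyclic shifts of
the product. So $B$ is nilpotent if and only if the determinant
vanishes. With a new indeterminate $t_0$, let $G$ be the affine group
generated by the invertible linear map $g=1+t_0B$ and the translations
by the standard basis vectors. If $B$ is nilpotent then $G$ is
unipotent. If $G$ is nilpotent, then repeated commutation of the
translations with $g$ shows that $g-1$, and hence $B$, is nilpotent.
\end{proof}

\subsection{Commutative rings}

Finally, we allow zero divisors. Elements of a finitely generated
commutative ring are given as integer polynomials in fixed generators,
encoded as above.

\begin{theorem}\label{rings}
Let $R$ be a fixed finitely generated commutative ring. Given $n$ and a
finite set $S\subseteq\GL(n,R)$, nilpotency of $\langle S\rangle$ is
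decidable in $\NC$, and $\cl(\langle S\rangle)$ is computable in
deterministic polynomial time.
\end{theorem}
\begin{proof}
Take a primary decomposition of the zero ideal, and localize each
quotient at its nilradical. This embeds $R$ in a finite direct product
of Artinian local rings with finitely generated residue fields. The
class of a subgroup of a direct product is the largest class of its
projections, so we may treat one such ring $Q$ at a time. By
Theorem~\ref{bits}, it suffices to find a faithful representation of
$\GL(n,Q)$ of degree $n^{O(1)}$ over a fixed field $\K$, which can be
evaluated on $S$ in $\NC$. Here the constants depend on $R$.

Lift a transcendence basis of the residue field to
$t_1,\ldots,t_m\in Q$. If the residue characteristic is zero, then $Q$ is
a finite-dimensional algebra over $\K=\Q(t_1,\ldots,t_m)$, and we use its
regular representation.

Otherwise $Q$ has characteristic $\ell^a$ for a prime $\ell$. Put
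$\K=\GF(\ell)(t_1,\ldots,t_m)$ and
$\Lambda=\Z[t_1,\ldots,t_m]_{(\ell)}/(\ell^a)$. Then $Q$ is a finitely
generated module over $\Lambda$, which is a quotient of a discrete
valuation ring. So we may identify $Q$ with a submodule
$\bigoplus_{\nu=1}^b\ell^{c_\nu}\Lambda$ of $\Lambda^b$. An element of
$\Lambda^b$ that is annihilated by $\ell^{a-c}$ is divisible by $\ell^c$.
Hence every endomorphism of the module $Q$ extends to $\Lambda^b$, and
each $g\in\GL(n,Q)$ is induced on $Q^n$ by some
$\tilde g\in\Mat(nb,\Lambda)$.

Let $\mathrm{W}_a$ denote Witt vectors of length $a$. Sending each $t_i$
to its Teichm\"uller representative defines a homomorphism
$\Lambda\rightarrow\mathrm{W}_a(\K)$. It is injective, because the
ideals of $\Lambda$ are generated by powers of $\ell$, and
$\ell^{a-1}\neq0$ in $\mathrm{W}_a(\K)$. The span of $Q^n$ over
$\mathrm{W}_a(\overline{\K})$ is
\[
V=\Big(\bigoplus_{\nu=1}^b\ell^{c_\nu}\mathrm{W}_a(\overline{\K})\Big)^n.
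\]
The matrix $\tilde g$ preserves $V$, and its action there depends only on
$g$. So $\GL(n,Q)$ acts faithfully on $V$.

Now $\ell^c\mathrm{W}_a(\overline{\K})$ consists of the Witt vectors whose
first $c$ coordinates vanish. Thus $V$ is an affine space over
$\overline{\K}$, with at most $abn$ coordinates. Give the $j$th Witt
coordinate the weight $\ell^j$, for $0\leq j<a$. Addition, and
multiplication by an element of $\mathrm{W}_a(\K)$, are given by
polynomials over $\K$ that respect these weights. Hence $\GL(n,Q)$ acts
on the $\K$-space of polynomials of weight at most $\ell^{a-1}$ in the
coordinates of $V$. This space contains the coordinates, so the action is
faithful. Its dimension is at most $(abn+1)^{\ell^{a-1}}$.

To evaluate the representation, fix an extension to $\Lambda^b$ of
multiplication by each generator of $R$, and obtain $\tilde g$ by
substituting these matrices in the entries of $g$. The Witt coordinates
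that occur are polynomials of polynomially bounded degree in finitely
many fixed elements of $\K$. The image of a monomial on $V$ has bounded
degree, and so has polynomially many terms. Performing the sums and
products along balanced trees therefore gives an $\NC$ computation.
\end{proof}

\end{document}
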